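\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{A short proof of the central limit theorem\\ for multiple Skorohod integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Nourdin and Nualart on the stable convergence of multiple Skorohod integrals to a conditionally Gaussian limit. It consists of one integration by parts against an explicit test function. No subsequence is extracted, and the limiting variance need be neither smooth nor strictly positive. The same computation applies to vectors of integrals of different orders.
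\end{abstract}

\section{Introduction}

Let $X$ be an isonormal Gaussian process over a real separable Hilbert space $\HH$, and let $F_n=\delta^q(u_n)$ be Skorohod integrals of a fixed order $q\ge1$. If the integrands $u_n$ are deterministic, then $F_n$ lies in the $q$th Wiener chaos. Asymptotic normality in this case was characterized by Nualart and Peccati \cite{NP} through the fourth moment, and by Nualart and Ortiz-Latorre \cite{NO} through the Malliavin derivative $DF_n$. Random integrands can produce a random limiting variance. Nourdin and Nualart \cite[Theorem 3.1]{NN} showed that $F_n$ converges stably to a conditionally Gaussian variable of variance $S^2$ as soon as $\langle u_n,D^qF_n\rangle\to S^2$ in $L^1(\Omega)$ and $u_n$ is asymptotically orthogonal to the products of lower order derivatives of $F_n$ and deterministic vectors. Their result is Theorem \ref{main} below.

\medskip
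We know of three approaches to this theorem. The original proof, extended to vectors by Harnett and Nualart \cite{HN}, uses tightness to extract a joint limit in law of $F_n$ and finitely many variables $X(h_j)$. It then expands $D^q(Ye^{i\lambda F_n})$ by the formulas of Leibniz and Fa\`a di Bruno, and derives and solves a differential equation for the conditional characteristic function of the limit. Since $S^2$ need not be a function of the chosen $X(h_j)$, that last step calls for an additional approximation argument.

The second approach is the interpolation method of Nourdin, Nualart and Peccati \cite{NNP}, put in Fourier form for $q=1$ by Nualart and Yoshida \cite{NY}. It yields rates of convergence, but it differentiates the limiting variance and therefore needs more hypotheses. For $q=1$ these are $S^2\in\DD^{1,2}$ and $\langle u_n,DS^2\rangle\to0$ in $L^1(\Omega)$.

Finally, Amorino, Jaramillo and Podolskij \cite[Theorem 3.1 and Remark 3.3]{AJP} obtain the case $q=1$ from a general criterion of Stein type, which assumes $P(S=0)=0$. To prove the criterion, they truncate $S^2$ away from zero and infinity, cut its range into small intervals, and solve a Stein equation on each of them.

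\medskip
Our aim is to prove the full theorem with a single test function. We start from the identity
\begin{equation}\label{stein0}
(x-\sigma^2\partial_x)\Big(i\int_0^\lambda e^{itx-\frac12(\lambda^2-t^2)\sigma^2}dt\Big)
=e^{i\lambda x}-e^{-\frac12\lambda^2\sigma^2}.
\end{equation}
The function in the large parentheses is smooth in $(x,\sigma)$, even at $\sigma=0$, and its derivative in $x$ is bounded by $\lambda^2/2$ \emph{whatever the value of $\sigma$}. We substitute for $\sigma$ an arbitrary smooth cylindrical variable $R$. After one integration by parts, the terms involving Malliavin derivatives of $R$ vanish as $n\to\infty$ by the hypotheses of the theorem. What remains is bounded by a multiple of $E|S^2-R^2|$ that does not depend on $R$, so we may let $R$ tend to $S$. Thus there is no limit variable to construct and identify, no combinatorial coefficient to compute, and no truncation or partition of the variance.

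\medskip
The ingredients have earlier sources. Identity (\ref{stein0}) is Stein's equation \cite{Stein} for a complex exponential, and its integrand is the interpolation of \cite{NNP,NY}. Stein's equation was combined with Malliavin duality by Nourdin and Peccati \cite{NouPec}. Versions with an auxiliary random parameter appear in Pimentel \cite{Pim}, Tudor \cite{Tud}, and Bala\v{s}ev-Samarski and Mansouri \cite{BM}. Letting $n\to\infty$ before removing an approximation of the variance is also done in \cite{AJP}. The simplification offered here is to take that approximation smooth and cylindrical, and to place it inside the test function.

\medskip
Section \ref{pre} collects the facts we use from Malliavin calculus. The theorem is stated and proved in Section \ref{conv}, and Section \ref{vec} extends it to vectors.

\section{Preliminaries}\label{pre}

Throughout, $X=\{X(h),h\in\HH\}$ is a centered Gaussian family with $E[X(h)X(g)]=\langle h,g\rangle$, defined on $(\Omega,\mathcal F,P)$, and $\mathcal F$ is generated by $X$. We write $\langle\cdot,\cdot\rangle$ for the scalar product of every tensor power of $\HH$. Complex-valued variables are handled by linearity.

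Let $C_b^\infty$ denote the smooth functions that are bounded together with all their derivatives. Let $\mathcal S$ be the set of real variables $g(X(h_1),\dots,X(h_m))$ with $g\in C_b^\infty(\RR^m)$. On $\mathcal S$, the Malliavin derivative is given by
\[
D\,g(X(h_1),\dots,X(h_m))=\sum_{j=1}^m\partial_jg(X(h_1),\dots,X(h_m))\,h_j .
\]
The space $\DD^{k,p}$ is the completion of $\mathcal S$ for the norm $(\sum_{j=0}^kE\|D^jF\|^p)^{1/p}$, and $\DD^{k,p}(\HH^{\otimes q})$ is its tensor-valued analogue. The multiple Skorohod integral $\delta^q$ is the adjoint of $D^q$. We need three textbook facts, for which we refer to \cite[Chapter 1]{Nbook}.

\begin{enumerate}
\item[(A)] $\mathcal S$ is dense in $L^2(\Omega)$.
\item[(B)] $E[G\,\delta^q(u)]=E\langle u,D^qG\rangle$ for $u\in\mathrm{Dom}\,\delta^q$ and $G\in\DD^{q,2}$.
\item[(C)] If $k\ge q$, $p\ge2$ and $u\in\DD^{k,p}(\HH^{\otimes q})$, then $u\in\mathrm{Dom}\,\delta^q$ and $\delta^q(u)\in\DD^{k-q,p}$; see \cite[Proposition 1.5.7]{Nbook}.
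\end{enumerate}

Of the higher order chain rule, only the leading term matters to us.

\begin{lemma}\label{chain}
Let $F\in\DD^{q,2q}$, $\xi=(X(h_1),\dots,X(h_m))$, and let $\varphi=\varphi(x,z)$ belong to $C_b^\infty(\RR\times\RR^m)$. Then $\varphi(F,\xi)\in\DD^{q,2}$ and
\begin{equation}\label{cr}
D^q\varphi(F,\xi)=\partial_x\varphi(F,\xi)\,D^qF+\sum_\alpha\psi_\alpha(F,\xi)\,T_\alpha(F).
\end{equation}
Here the sum is finite and its form does not depend on $F$. Each $\psi_\alpha$ is a partial derivative of $\varphi$. Each $T_\alpha(F)$ is, up to a permutation of its $q$ coordinates, a tensor product of factors taken from $h_1,\dots,h_m,DF,\dots,D^{q-1}F$.
\end{lemma}

\begin{proof}
For $F\in\mathcal S$, we use induction on $q$. The case $q=1$ is the ordinary chain rule. Applying $D$ to a term of (\ref{cr}) either differentiates its coefficient, which adds a factor $DF$ or $h_j$, or raises by one the order of one derivative of $F$. So $D^{q+1}F$ arises only from the first term, with coefficient $\partial_x\varphi(F,\xi)$, and all the other terms have the required form.

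In general, take $F_k\in\mathcal S$ converging to $F$ in $\DD^{q,2q}$. In formula (\ref{cr}) for $F_k$, at any order up to $q$, the coefficients are uniformly bounded and converge in probability. Each tensor has at most $q$ random factors, which converge in $L^{2q}$. By H\"older's inequality every term converges in $L^2$. Hence $\varphi(F_k,\xi)\to\varphi(F,\xi)$ in $\DD^{q,2}$, and (\ref{cr}) passes to the limit.
\end{proof}

\begin{definition}
Random vectors $F_n$ in $\RR^d$ converge \emph{stably} to a vector $F$, defined on an extension of $(\Omega,\mathcal F,P)$, if $E[Zf(F_n)]\to E[Zf(F)]$ for all bounded continuous $f$ and all bounded $\mathcal F$-measurable $Z$.
\end{definition}

It is enough to check this for $f(x)=e^{i\lambda\cdot x}$, $\lambda\in\RR^d$. Indeed, by linearity one may suppose $Z\ge0$ and $E[Z]=1$, and then apply L\'evy's continuity theorem under the probability $Z\,dP$.

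\section{Convergence in law of multiple Skorohod integrals}\label{conv}

\begin{theorem}[Nourdin and Nualart]\label{main}
Let $q\ge1$ and $F_n=\delta^q(u_n)$, where each $u_n\in\DD^{2q,2q}(\HH^{\otimes q})$ is symmetric. Assume the following, as $n\to\infty$.
\begin{enumerate}
\item[(i)] Whenever $r,k_1,\dots,k_{q-1}\ge0$ are integers with $k_1+2k_2+\dots+(q-1)k_{q-1}+r=q$, and $h\in\HH^{\otimes r}$,
\[
\big\langle u_n,(DF_n)^{\otimes k_1}\otimes\dots\otimes(D^{q-1}F_n)^{\otimes k_{q-1}}\otimes h\big\rangle\to0\quad\text{in }L^1(\Omega).
\]
\item[(ii)] $\langle u_n,D^qF_n\rangle\to S^2$ in $L^1(\Omega)$, for some random variable $S\ge0$.
\end{enumerate}
Then $F_n$ converges stably to $SN$, where $N$ is a standard Gaussian variable independent of $X$. In other words, the conditional law of the limit given $X$ is $N(0,S^2)$.
\end{theorem}

\begin{remark}
The statement in \cite{NN} also asks that $F_n$ be bounded in $L^1(\Omega)$. We do not use this. It is in any case automatic, because (B), (C) and (ii) give $E[F_n^2]=E\langle u_n,D^qF_n\rangle\to E[S^2]$.
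\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\lambda\in\RR$ and $Y,R\in\mathcal S$. Write $Y=g(\xi)$ and $R=\rho(\xi)$, with $g,\rho\in C_b^\infty(\RR^m)$ and a common vector $\xi=(X(h_1),\dots,X(h_m))$.

\medskip
\textit{Step 1. The test function.} Set
\[
\varphi(x,z)=i\,g(z)\int_0^\lambda e^{itx-\frac12(\lambda^2-t^2)\rho(z)^2}\,dt .
\]
The exponential has modulus at most one. Differentiating under the integral sign therefore shows that $\varphi\in C_b^\infty$ and $|\partial_x\varphi|\le\frac12\lambda^2\|g\|_\infty$. Moreover, the derivative of the exponent with respect to $t$ is $ix+t\rho^2$, so
\begin{equation}\label{stein}
x\varphi-\rho^2\partial_x\varphi
=g\int_0^\lambda(ix+t\rho^2)\,e^{itx-\frac12(\lambda^2-t^2)\rho^2}dt
=g\,\big(e^{i\lambda x}-e^{-\frac12\lambda^2\rho^2}\big).
\end{equation}

\textit{Step 2. Integration by parts.} By (C) we have $F_n\in\DD^{q,2q}$, so (B) and Lemma \ref{chain} apply to $\varphi(F_n,\xi)$. Since $u_n$ is symmetric, each $\langle u_n,T_\alpha(F_n)\rangle$ is one of the scalar products in (i), and its coefficient $\psi_\alpha$ is bounded. Using (i) for these terms and (ii) for the leading one, we get
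\begin{equation}\label{ibp}
E[F_n\varphi(F_n,\xi)]=E\langle u_n,D^q\varphi(F_n,\xi)\rangle
=E[S^2\partial_x\varphi(F_n,\xi)]+o(1).
\end{equation}

\textit{Step 3. Conclusion.} Evaluate (\ref{stein}) at $(F_n,\xi)$ and take expectations. By (\ref{ibp}),
\[
E\big[Y\big(e^{i\lambda F_n}-e^{-\frac12\lambda^2R^2}\big)\big]
=E\big[(S^2-R^2)\,\partial_x\varphi(F_n,\xi)\big]+o(1).
\]
The expectation on the right has modulus at most $\frac12\lambda^2\|g\|_\infty E|S^2-R^2|$. Replacing $R$ by $S$ on the left costs at most the same amount, since $|e^{-a}-e^{-b}|\le|a-b|$ for $a,b\ge0$. Hence, for every bounded $\mathcal F$-measurable $Z$,
\[
\limsup_{n\to\infty}\Big|E\big[Z\big(e^{i\lambda F_n}-e^{-\frac12\lambda^2S^2}\big)\big]\Big|
\le2E|Z-Y|+\lambda^2\|g\|_\infty E|S^2-R^2| .
\]
The left-hand side depends on neither $Y$ nor $R$, and $S\in L^2(\Omega)$ by (ii). By (A), we may first let $R\to S$ in $L^2(\Omega)$, so that $R^2\to S^2$ in $L^1(\Omega)$, and then let $Y\to Z$ in $L^2(\Omega)$. This gives
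\[
E[Ze^{i\lambda F_n}]\longrightarrow E\big[Ze^{-\frac12\lambda^2S^2}\big]=E[Ze^{i\lambda SN}],
\]
which is the required stable convergence.
\end{proof}

\begin{remark}
The $o(1)$ in (\ref{ibp}) depends on the derivatives of $\rho$, which may blow up as $R\to S$. This does no harm, because $n$ tends to infinity first. It does mean that the argument gives no rate of convergence; for rates under additional hypotheses on $S$, see \cite{NNP}.
\end{remark}

\section{Vectors of multiple Skorohod integrals}\label{vec}

Steps 1 and 3 use nothing about $F_n$ except (\ref{ibp}), so the proof extends at once to vectors. The case of equal orders is due to Harnett and Nualart \cite[Theorem 3.2]{HN}. Different orders are allowed in \cite{NNP}, for a sufficiently regular limit.

\begin{proposition}
Let $q_1,\dots,q_d\ge1$ and $q=\max_jq_j$. Let $F_n=(F_n^1,\dots,F_n^d)$, where $F_n^j=\delta^{q_j}(u_n^j)$ and $u_n^j\in\DD^{2q,2q}(\HH^{\otimes q_j})$ is symmetric. Assume the following convergences in $L^1(\Omega)$, for each $j$.
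\begin{enumerate}
\item[(a)] $\langle u_n^j,D^{a_1}F_n^{l_1}\otimes\dots\otimes D^{a_k}F_n^{l_k}\otimes h\rangle\to0$ whenever $k,r\ge0$, $1\le a_i<q_j$, $1\le l_i\le d$, $a_1+\dots+a_k+r=q_j$ and $h\in\HH^{\otimes r}$.
\item[(b)] $\langle u_n^j,D^{q_j}F_n^l\rangle\to\Sigma_{jl}$ for each $l$, where $\Sigma$ is a random symmetric nonnegative definite matrix.
\end{enumerate}
Then $F_n$ converges stably to a vector whose conditional law given $X$ is $N(0,\Sigma)$.
\end{proposition}

\begin{proof}
Fix $v\in\RR^d$ and put $\Phi_n=v\cdot F_n$, which lies in $\DD^{q,2q}$ by (C). For $\varphi$ and $\xi$ as above, (B), Lemma \ref{chain}, (a) and (b) give
\[
E[\Phi_n\varphi(\Phi_n,\xi)]=\sum_{j=1}^dv_j\,E\langle u_n^j,D^{q_j}\varphi(\Phi_n,\xi)\rangle
=E[(v\cdot\Sigma v)\,\partial_x\varphi(\Phi_n,\xi)]+o(1).
\]
This is (\ref{ibp}) for $\Phi_n$, with $S^2=v\cdot\Sigma v$. Step 3 with $\lambda=1$ then yields $E[Ze^{iv\cdot F_n}]\to E[Ze^{-\frac12v\cdot\Sigma v}]$ for every bounded $\mathcal F$-measurable $Z$.
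\end{proof}

\begin{thebibliography}{99}

\bibitem{AJP} C. Amorino, A. Jaramillo and M. Podolskij. Quantitative and stable limits of high-frequency statistics of L\'evy processes: a Stein's method approach. arXiv:2302.05885.

\bibitem{BM} A. Bala\v{s}ev-Samarski and A.-R. Mansouri. An extension of Stein's method incorporating dependence. arXiv:2605.25206.

\bibitem{HN} D. Harnett and D. Nualart. Central limit theorem for a Stratonovich integral with Malliavin calculus. \textit{Ann. Probab.} \textbf{41} (2013), 2820--2879.

\bibitem{NN} I. Nourdin and D. Nualart. Central limit theorems for multiple Skorohod integrals. \textit{J. Theoret. Probab.} \textbf{23} (2010), 39--64. arXiv:0707.3448.

\bibitem{NNP} I. Nourdin, D. Nualart and G. Peccati. Quantitative stable limit theorems on the Wiener space. \textit{Ann. Probab.} \textbf{44} (2016), 1--41.

\bibitem{NouPec} I. Nourdin and G. Peccati. Stein's method on Wiener chaos. \textit{Probab. Theory Related Fields} \textbf{145} (2009), 75--118.

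\bibitem{Nbook} D. Nualart. \textit{The Malliavin Calculus and Related Topics}, 2nd edition. Springer, 2006.

\bibitem{NO} D. Nualart and S. Ortiz-Latorre. Central limit theorems for multiple stochastic integrals and Malliavin calculus. \textit{Stochastic Process. Appl.} \textbf{118} (2008), 614--628.

\bibitem{NP} D. Nualart and G. Peccati. Central limit theorems for sequences of multiple stochastic integrals. \textit{Ann. Probab.} \textbf{33} (2005), 177--193.

\bibitem{NY} D. Nualart and N. Yoshida. Asymptotic expansion of Skorohod integrals. \textit{Electron. J. Probab.} \textbf{24} (2019). arXiv:1801.00120.

\bibitem{Pim} L. P. R. Pimentel. Integration by parts and the KPZ two-point function. \textit{Ann. Probab.} \textbf{50} (2022).

\bibitem{Stein} C. Stein. A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. \textit{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, Vol. II (1972), 583--602.

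\bibitem{Tud} C. A. Tudor. Multidimensional Stein method and quantitative asymptotic independence. arXiv:2302.09946.

\end{thebibliography}

\end{document}
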